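\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathcal T}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\con}{con}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Vol}{Vol}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{The first pole of a mixed zeta function:\\ a proof without residues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf\large Abstract:}
{\it Let $f$ be an arithmetic function of finite type and $P$ a homogeneous
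polynomial of degree $d$ with positive coefficients. We give a short proof of
Essouabri's theorems on the continuation of
$Z(f;P;s)=\sum_{m\in\N^n}f(m)P(m)^{-s/d}$ and on the order and leading
coefficient of its first pole. A partial fraction identity takes the place of
the iterated residue calculation, and a linear change of variables takes the
place of Sargos' theorem on polynomial integrals.}

\medskip
\noindent{\bf Mathematics Subject Classifications: 11M41, 11P21, 11N37.}\\
{\bf Key words: mixed zeta functions, meromorphic continuation, partial
fractions, Newton polyhedron.}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The mixed zeta function of $f:\N^n\to\C$ and of a polynomial $P$ of degree $d$
is the series
$$Z(f;P;s)=\sum_{m\in\N^n}\frac{f(m_1,\dots,m_n)}{P(m_1,\dots,m_n)^{s/d}}.$$
Its first pole governs the sum of $f$ over the lattice points with
$P(m)^{1/d}\le t$.

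For polynomial $f$ the subject goes back to Mellin \cite{Me} and Mahler
\cite{Ma}; see also \cite{Sa,E0}. Essouabri \cite{E1} treated functions $f$ of
\emph{finite type}, whose multiple Dirichlet series continues a little beyond
its domain of convergence with poles along finitely many hyperplanes. For
homogeneous $P$ with positive coefficients he continued $Z(f;P;s)$ past its
first possible pole, and in his main theorem he found the exact order and the
leading coefficient of that pole. These results, recalled in \S3.2, have
applications to lattice point problems \cite[\S3.3]{E1} and to Manin's
conjecture for toric varieties \cite{E2}.

The proof in \cite{E1} has two difficult ingredients. One is an iterated residue
calculation, carried out by a double induction that tracks the derivatives and
the new linear forms created at each step. The other is Sargos' theorem
\cite{Sa} on the first pole of $\int_{[1,\infty)^q}Q(x)^{-s}dx$. Iterated
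residues are also the method used for related integrals by Batyrev and Tschinkel
\cite{BT}, Chambert-Loir and Tschinkel \cite{CT}, de la Bret\`eche \cite{Br} and
O'Desky \cite{OD}. The proof given here needs neither ingredient.

We start, as Essouabri does, from Mellin's formula \cite{Me}. Let
$$V=\{y\in\R^r:\ y_1+\dots+y_r=0\},\qquad dy=(2\pi)^{1-r}dy_1\cdots dy_{r-1}.$$
If $x_k>0$ and $\Re z_k>0$ for $k=1,\dots,r$, then
\begin{equation}\label{mellin}
\frac{\Gamma(z_1+\dots+z_r)}{(x_1+\dots+x_r)^{z_1+\dots+z_r}}
=\int_V\ \prod_{k=1}^r\frac{\Gamma(z_k+iy_k)}{x_k^{z_k+iy_k}}\,dy .
\end{equation}
(For $r=2$ this is the inversion of Euler's beta integral, and the general case
follows by iteration.) We apply it to $P$ itself, whereas \cite{E1} applies it
to $1+P$. In a variable $w$ that vanishes at the expected pole, this gives
$$Z(f;P;s)=\int_V\frac{F(w,iy)\,dy}{(w+i\ell_1(y))\cdots(w+i\ell_q(y))},$$
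where $F$ is holomorphic and the $\ell_j$ are real linear forms.

The main idea is the following alternative. If some convex combination
$\sum\lambda_j\ell_j$ vanishes, then $w=\sum\lambda_j(w+i\ell_j)$, so
multiplication by $w$ gives a sum of integrals with one denominator fewer. If
none vanishes, then all the $\ell_j$ are positive on a common vector, and we can
move the contour away from all the poles at once. No pole is ever crossed and
$F$ is never differentiated. The leading coefficient then comes from a single
use of dominated convergence.

The individual devices are not new. The alternative is Gordan's. Reducing
fractions by means of linear relations among their denominators is standard for
hyperplane arrangements \cite{BV,SV}. Exponential integrals over cones occur as
leading coefficients in \cite{BT}. From \cite{E1} we take the idea of writing
each reciprocal of a linear form as an integral and then reading \eqref{mellin}
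backwards. We use none of the results of these papers. Apart from
\eqref{mellin}, the proof relies on Stirling's formula, complex analysis in one
variable, Fourier inversion and the two facts in \S2.2.

\section{Preliminaries}

\subsection{Notations}

\begin{enumerate}
\item $\N=\{1,2,\dots\}$, $\R_+=[0,\infty)$ and $\one=(1,\dots,1)$. The
standard basis vectors are $e_1,e_2,\dots$. For real or complex vectors,
$\la x,z\ra=\sum x_jz_j$ and $|z|=\sum|z_j|$. We write $X^z=\prod X_j^{z_j}$.
\item A \emph{generalized polynomial} is a finite sum of monomials whose
exponents are nonnegative real numbers. Its support, $\supp$, is the set of its
exponent vectors.
\item A meromorphic function has \emph{moderate growth} if, for some $A$ and
$B$, it is $\ll1+|\Im s|^{A|\Re s|+B}$ outside the $\delta$-neighbourhood of its
poles, for every $\delta>0$ and locally uniformly in $\Re s$.
\item An integral over a space of dimension zero is the value of the integrand.
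\end{enumerate}

\subsection{Two facts from convex analysis}

For a finite set $A$, let $\conv(A)$ be its convex hull, and let $\con^*(A)$ be
the set of sums $\sum_{\alpha\in A}\lambda_\alpha\alpha$ with every
$\lambda_\alpha>0$. The following are standard forms of Farkas' lemma
\cite[Chapters 7 and 8]{Sc}.
\begin{enumerate}
\item[(C1)] (Gordan's alternative.) Given finitely many real linear forms,
either $0$ lies in their convex hull, or there is a vector on which they are all
positive.
\item[(C2)] Let $G$ be a face of a polyhedron $\E\subset\R^q$ with nonempty
interior. The cone of vectors $v$ such that $\la v,\cdot\ra$ attains its maximum
over $\E$ at every point of $G$ is generated by the outer normals of the facets
containing $G$.
\end{enumerate}

\subsection{The volume constant}

Let $Q$ be a generalized polynomial with positive coefficients that involves
each of the variables $X_1,\dots,X_q$. Its Newton polyhedron at infinity is
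$\E=\conv(\supp Q)-\R_+^q$. The diagonal $\R_+\one$ meets the boundary of $\E$
in one point, $\sigma_0^{-1}\one$. Let $G_0$ be the smallest face containing
this point, $\overrightarrow{G_0}$ its direction, $\rho_0$ its codimension, and
$Q_{G_0}$ the sum of the terms of $Q$ with exponent in $G_0$. Number the
variables so that
\begin{equation}\label{numbering}
\R^q=\R e_1\oplus\dots\oplus\R e_{\rho_0}\oplus\overrightarrow{G_0}.
\end{equation}
Let $\la\nu^h,x\ra=1$ $(1\le h\le p)$ be the equations of the facets containing
$G_0$, and put
$\Lambda=\conv\{0,\nu^1,\dots,\nu^p,e_{\rho_0+1},\dots,e_q\}$. We shall only meet
compact faces $G_0$. In that case the \emph{Sargos constant}
(\cite[\S2.3]{E1}, \cite[\S2.3.1]{E2}) is by definition
\begin{equation}\label{sargos}
A_0(Q)=q!\,\Vol(\Lambda)\int_{\R_+^{q-\rho_0}}Q_{G_0}(\one,X)^{-\sigma_0}\,dX .
\end{equation}

\subsection{The mixed exponent and the mixed volume}

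Throughout the paper
$$P(X)=b_1X^{\gamma^1}+\dots+b_rX^{\gamma^r}\qquad(b_k>0)$$
is homogeneous of degree $d\ge1$ and involves each of $X_1,\dots,X_n$.

Let $\T=(I,u)$ consist of a finite set $I\subset\R_+^n\setminus\{0\}$ and
multiplicities $u(\beta)\in\N$. List the elements of $I$ as
$\beta^1,\dots,\beta^q$, with $\beta$ appearing $u(\beta)$ times. Put
$$\omega^k=\big(\la\beta^1,\gamma^k\ra,\dots,\la\beta^q,\gamma^k\ra\big)\in\R_+^q,
\qquad Q(X_1,\dots,X_q)=\sum_{k=1}^rb_kX^{\omega^k}.$$
The mixed exponent and the mixed volume constant are
$$\rho_0(\T;P)=q+1-\rank(\omega^1,\dots,\omega^r),\qquad A_0(\T;P)=A_0(Q).$$
These are the quantities of \cite[\S2.4]{E1}, where they are written in terms of
the rows of the matrix whose columns are the $\omega^k$.

\section{Statements of Main Results}

\subsection{Functions of finite type}

For $f:\N^n\to\C$ put $\M(f;z)=\sum_{m\in\N^n}f(m)m^{-z}$, where $z\in\C^n$.

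\begin{definition}[\cite{E1}]
The function $f$ is of finite type if there is a finite set
$I\subset\R_+^n\setminus\{0\}$ for which the following holds, with
$$\D(\delta)=\{z\in\C^n:\ \Re z_j>0\text{ for all }j,\ \
\la\beta,\Re z\ra>\delta\text{ for all }\beta\in I\}.$$
The series $\M(f;z)$ converges absolutely on $\D(1)$, and for some $\delta<1$ it
extends meromorphically to $\D(\delta)$, with moderate growth and with polar set
$\bigcup_{\beta\in I}\{\la\beta,z\ra=1\}$.
\end{definition}

Let $\Sigma_f=\{x\in\R_+^n:\min_{\beta\in I}\la\beta,x\ra=1\}$. For
$c\in\Sigma_f$ with positive coordinates, let
$I_c=\{\beta\in I:\la\beta,c\ra=1\}$, and let $u(\beta)$ be the order of the pole
of $\M$ along $\la\beta,z\ra=1$. The pair $\T_c=(I_c,u)$ is the \emph{polar type}
of $f$ at $c$. The function
$$H_c(f;z)=\M(f;c+z)\prod_{\beta\in I_c}\la\beta,z\ra^{u(\beta)}$$
is holomorphic when $|\Re z|$ is small enough.

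\subsection{The theorems on mixed zeta functions}

Let $f$ be of finite type. Put $\iota(f)=\min\{|c|:c\in\Sigma_f\}$ and
\begin{gather*}
\Sigma_f(P)=\Sigma_f\cap\con^*(\supp P),\qquad
\Sigma_f(P;\one)=\{c\in\Sigma_f(P):|c|=\iota(f)\},\\
\iota(f;P)=\inf\{|c|:c\in\Sigma_f(P)\},\\
\rho(f;P)=\min\{\rho_0(\T_c;P):c\in\Sigma_f(P),\ |c|=\iota(f;P)\}.
\end{gather*}
Points of $\Sigma_f(P)$ have positive coordinates, because $P$ involves every
variable. The number $\rho(f;P)$ is defined exactly when the infimum
$\iota(f;P)$ is attained. We prove Theorems 1 and 2 of \cite{E1}; the second is
the main result of that paper.

\begin{theorem}\label{T1}
Suppose that $\Sigma_f(P)\ne\emptyset$. Then $Z(f;P;s)$ converges absolutely and
is holomorphic for $\Re s>\iota(f;P)$. Whenever $\rho(f;P)$ is defined, it
extends meromorphically, with moderate growth, to a half-plane
$\Re s>\iota(f;P)-\eta$ with $\eta>0$. Its only possible pole there is
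$s=\iota(f;P)$, of order at most $\rho(f;P)$.
\end{theorem}

\begin{theorem}\label{T2}
Let $c\in\Sigma_f(P;\one)$ satisfy the following conditions:
\begin{enumerate}
\item $\one\in\con^*(I_c)$;
\item $\M(f;z)$ depends only on the numbers $\la\beta,z\ra$, $\beta\in I_c$;
\item $H_c(f;0)\ne0$.
\end{enumerate}
Then $Z(f;P;s)$ has a pole of order exactly $\rho(f;P)$ at $s=\iota(f)$, and
$$\lim_{s\to\iota(f)}\big(s-\iota(f)\big)^{\rho(f;P)}Z(f;P;s)
=H_c(f;0)\,d^{\rho(f;P)}A_0(\T_c;P)\ne0 .$$
\end{theorem}

\begin{remark}
The attainment of $\iota(f;P)$ is tacitly assumed in \cite[Theorem 1]{E1}, and it
is automatic in Theorem \ref{T2}. Without it the continuation can fail. Take
$P=X_1+X_2$ and $f(m_1,m_2)=g(m_2)$, where $g(k)=1/(k\log^2(2k))$, and put
$D(z)=\sum g(k)k^{-z}$. Then $\M(f;z)=\zeta(z_1)D(z_2)$, so $f$ is of finite type
with $I=\{e_1\}$. Here $\Sigma_f(P)=\{(1,x):x>0\}$ and $\iota(f;P)=1$. Comparing
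the sum over $m_1$ with an integral shows that $Z(f;P;s)-D(s-1)/(s-1)$ is
holomorphic for $\Re s>0$. As $z\to0^+$, $D(z)$ stays bounded while
$D'(z)\to-\infty$. So $Z(f;P;s)$ is not meromorphic at $1$.
\end{remark}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}

Fix $c\in\Sigma_f(P)$. Write $H=H_c(f;\cdot)$, and use the notation of \S2.4 with
$\T=\T_c$. Choose $a_1,\dots,a_r>0$ with $c=\sum a_k\gamma^k$, and put
$a=\sum a_k$. Since $|\gamma^k|=d$ and $\la\beta^j,c\ra=1$, we have
\begin{equation}\label{bary}
|c|=da,\qquad \sum_ka_k\omega^k=\one .
\end{equation}
For $\zeta\in V_\C=V+iV$ put
$$\gamma(\zeta)=\sum_k\zeta_k\gamma^k,\qquad
\ell(\zeta)=\sum_k\zeta_k\omega^k .$$
The components of $\ell$ are $\ell_j(\zeta)=\la\beta^j,\gamma(\zeta)\ra$, and
they are real on $V$. We denote the space of linear relations among them, and its
dimension, by
$$N=\Big\{v\in\R^q:\sum_jv_j\ell_j=0\Big\}=\ell(V)^\perp,\qquad \rho=\dim N .$$
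Finally, with $z_k=(1+w)a_k+\zeta_k$, put
$$K(w,\zeta)=\frac{\prod_k\Gamma(z_k)\,b_k^{-z_k}}{\Gamma((1+w)a)},\qquad
F(w,\zeta)=K(w,\zeta)\,H\big(wc+\gamma(\zeta)\big).$$

\subsection{Three lemmas and their proofs}

The first lemma is a growth estimate, the second gives the continuation, and the
third gives the leading coefficient.

Call a function $\Phi$ \emph{admissible} if it is holomorphic on a tube
$$\{(w,\zeta)\in\C\times V_\C:\ |\Re w|<\eps,\ |\Re\zeta|<\eps\},$$
and if for every $M$ there is a $B$ such that
$\Phi(w,\zeta)\ll_M(1+|w|)^B(1+|\zeta|)^{-M}$ on this tube.

\begin{lemma}\label{L1}
The functions $K$ and $F$ are admissible.
\end{lemma}

\begin{proof}
Take $\eps$ so small that the $\Re z_k$ stay in a compact subset of
$(0,\infty)$. By Stirling's formula, $K$ is bounded by a polynomial in $|w|$ and
$|\zeta|$ times $e^{-\pi E/2}$, where $E=\sum_k|\Im z_k|-a|\Im w|$. As
$\sum z_k=(1+w)a$, the triangle inequality gives $E\ge0$. It also gives
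$|\Im\zeta|\le E+2a|\Im w|$. Hence $1+|\zeta|\ll(1+|w|)(1+E)$, and
$$e^{-\pi E/2}\ll_M(1+E)^{-M}\ll_M(1+|w|)^M(1+|\zeta|)^{-M}.$$
So $K$ is admissible.

For $F$ it remains to see that $H(z)$ has polynomial growth when $|\Re z|$ is
small. By the moderate growth of $\M$, this holds wherever the $q$ numbers
$|\la\beta^j,z\ra|$ exceed a fixed positive constant. Fix a small $\kappa>0$, and
note that $\la\beta^j,z+\theta c\ra=\la\beta^j,z\ra+\theta$ for $\theta\in\C$.
For any $z$, all these $q$ numbers have modulus at least $\kappa/2$ on one of
the $q+1$ circles $|\theta|=\kappa,2\kappa,\dots,(q+1)\kappa$. The maximum
principle for $\theta\mapsto H(z+\theta c)$ gives the bound at $z$.
\end{proof}

For an admissible $\Phi$ and $J\subset\{1,\dots,q\}$, define
$$T_J(w)=\int_V\frac{\Phi(w,iy)\,dy}{\prod_{j\in J}(w+i\ell_j(y))}
\qquad(0<\Re w<\eps).$$
Let $\rho_J$ be the dimension of the space of linear relations among the
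$\ell_j$, $j\in J$. For $J=\{1,\dots,q\}$ we have $\rho_J=\rho$, and we write
$T=T_J$.

\begin{lemma}\label{L2}
The function $w^{\rho_J}T_J(w)$ extends holomorphically, with polynomial growth,
to a strip $|\Re w|<\eta$ with $\eta>0$.
\end{lemma}

\begin{proof}
We use induction on $\#J$ and the alternative (C1).

Suppose first that some $\xi\in V$ satisfies $\ell_j(\xi)>0$ for all $j\in J$.
This includes the case $J=\emptyset$. Scale $\xi$ so that $|\xi|<\eps$, and
choose $\eta\in(0,\eps)$ with $\ell_j(\xi)\ge2\eta$ for $j\in J$. If
$0<\Re w<\eps$, the denominators keep a positive real part while $\Re\zeta$ moves
from $0$ to $\xi$. Cauchy's theorem in the single direction $\xi$ therefore
gives
$$T_J(w)=\int_V\frac{\Phi(w,\xi+iy)\,dy}
{\prod_{j\in J}(w+\ell_j(\xi)+i\ell_j(y))}.$$
For $|\Re w|<\eta$ every denominator has modulus at least $\eta$. So $T_J$ itself
is holomorphic and of polynomial growth in that strip.

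Otherwise $\sum_{j\in J}\lambda_j\ell_j=0$ with $\lambda_j\ge0$ and
$\sum\lambda_j=1$. Then $w=\sum\lambda_j(w+i\ell_j(y))$, whence
$$w\,T_J(w)=\sum_{j\in J}\lambda_j\,T_{J\setminus\{j\}}(w).$$
If $\lambda_j\ne0$, then $\ell_j$ occurs in a relation, so
$\rho_{J\setminus\{j\}}=\rho_J-1$. Multiply by $w^{\rho_J-1}$ and apply the
induction hypothesis.
\end{proof}

Number the $\ell_j$ in any way such that
\begin{equation}\label{split}
\R^q=N\oplus U,\qquad U=\R e_{\rho+1}\oplus\dots\oplus\R e_q .
\end{equation}
Then $v_1,\dots,v_\rho$ are coordinates on $N$. With the measures
$dv=dv_1\cdots dv_\rho$ on $N$ and $dx=dx_{\rho+1}\cdots dx_q$ on $U$, the product
$dv\,dx$ is Lebesgue measure on $\R^q$. Put $N_+=N\cap\R_+^q$ and
$$\widehat\Phi_w(t)=\int_V\Phi(w,iy)\,e^{-i\la t,\ell(y)\ra}\,dy\qquad(t\in\R^q).$$

\begin{lemma}\label{L3}
Suppose that $N$ contains a vector with positive coordinates. Then
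$$\lim_{w\to0^+}w^\rho\,T(w)=\int_{N_+}e^{-|v|}\,dv\cdot\int_U\widehat\Phi_0(x)\,dx .$$
Both integrals converge absolutely, and the second depends on $\Phi$ only
through the values $\Phi(0,iy)$ with $y\in V$ and $\ell(y)=0$.
\end{lemma}

\begin{proof}
By \eqref{split}, the forms $\ell_{\rho+1},\dots,\ell_q$ are a basis of the span
of all the $\ell_j$. So there is $\kappa>0$ such that, for every $x\in U$, some
$\xi\in V$ with $|\xi|\le\eps/2$ satisfies $\la x,\ell(\xi)\ra\ge\kappa|x|$. Moving
the contour from $iV$ to $\xi+iV$ gives
$$\widehat\Phi_w(x)\ll e^{-\kappa|x|}\qquad(x\in U,\ 0\le w<\eps).$$

For real $w\in(0,\eps)$, insert
$(w+i\ell_j)^{-1}=\int_0^\infty e^{-t_j(w+i\ell_j)}dt_j$ in $T(w)$. This gives
$T(w)=\int_{\R_+^q}e^{-w|t|}\widehat\Phi_w(t)\,dt$. Now substitute $t=x+v/w$,
with $x\in U$ and $v\in N$. As $\widehat\Phi_w$ is invariant under translation by
$N$, we get
$$w^\rho\,T(w)=\iint_{v+wx\in\R_+^q}e^{-|v+wx|}\,\widehat\Phi_w(x)\,dv\,dx .$$
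Since $x_1=\dots=x_\rho=0$, the integrand is
$\ll e^{-|v_1|-\dots-|v_\rho|-\kappa|x|}$. No coordinate vanishes identically on
$N$, so almost every $v\in N$ has no zero coordinate. For such $v$, fixed $x$ and
small $w$, the condition $v+wx\in\R_+^q$ is equivalent to $v\in N_+$. Dominated
convergence gives the limit.

For the last assertion, complete $y'=(\ell_{\rho+1}(y),\dots,\ell_q(y))$ to a
system of linear coordinates $(y',y'')$ on $V$. Up to a constant factor,
$\widehat\Phi_0|_U$ is the Fourier transform of the continuous integrable
function $\varphi(y')=\int\Phi(0,iy)\,dy''$. By Fourier inversion,
$\int_U\widehat\Phi_0$ is a fixed multiple of $\varphi(0)$. Finally, $y'=0$ if
and only if $\ell(y)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

Put $s=(1+w)|c|$ with $0<\Re w<\eps$, so that $s/d=(1+w)a$. Formula
\eqref{mellin}, with $x_k=b_km^{\gamma^k}$ and $z_k=(1+w)a_k$, reads
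$$P(m)^{-s/d}=\int_VK(w,iy)\,m^{-(1+w)c-i\gamma(y)}\,dy .$$
Multiply by $f(m)$ and sum over $m$. The sum and the integral converge
absolutely, because $K(w,i\,\cdot)$ is integrable and $(1+w)c\in\D(1)$. Since
$P(m)\ge P(\one)>0$, it follows that $Z(f;P;s)$ converges absolutely on the whole
half-plane $\Re s>|c|$, and is bounded on its closed vertical strips. This holds
for every $c\in\Sigma_f(P)$, which proves the first assertion.

Since $\la\beta^j,wc+i\gamma(y)\ra=w+i\ell_j(y)$, the summation gives
\begin{equation}\label{key}
\begin{split}
Z(f;P;s)&=\int_VK(w,iy)\,\M\big(f;c+wc+i\gamma(y)\big)\,dy\\
&=\int_V\frac{F(w,iy)\,dy}{\prod_{j=1}^q(w+i\ell_j(y))}.
\end{split}
\end{equation}
By Lemmas \ref{L1} and \ref{L2}, $(s-|c|)^\rho Z(f;P;s)$ extends holomorphically,
with polynomial growth, to a strip around the line $\Re s=|c|$. As $V$ is a
hyperplane of $\R^r$,
\begin{equation}\label{rank}
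\rho=q-\dim\ell(V)\le q+1-\rank(\omega^1,\dots,\omega^r)=\rho_0(\T_c;P).
\end{equation}
The theorem follows on taking for $c$ a point at which the minimum defining
$\rho(f;P)$ is attained. \qed

\subsection{Proof of Theorem \ref{T2}}

Let $c$ be as in the theorem. By condition 1 we have $\one=\sum\lambda_j\beta^j$
with all $\lambda_j>0$. Thus
$$\la\lambda,\omega^k\ra=\la\one,\gamma^k\ra=d\qquad(k=1,\dots,r).$$
It follows that $\lambda\in N$, so Lemma \ref{L3} applies. It also follows that
$\omega^1\notin\ell(V)$, so equality holds in \eqref{rank}.

\medskip\noindent{\bf Step 1: The limit.}
If $y\in V$ and $\ell(y)=0$, then $\gamma(y)$ is orthogonal to $I_c$. Condition 2
gives $H(wc+i\gamma(y))=H(wc)$ for small $w>0$, and hence for $w=0$. So
$F(0,iy)=H(0)K(0,iy)$ for these $y$, and Lemma \ref{L3} shows that
$\int_U\widehat F_0=H(0)\int_U\widehat K_0$.

Apply \eqref{mellin} with $x_k=b_ke^{\la\omega^k,t\ra}$ and $z_k=a_k$. In view of
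\eqref{bary}, it says that
$$\widehat K_0(t)=e^{t_1+\dots+t_q}\,Q(e^{t_1},\dots,e^{t_q})^{-a}.$$
Integrate this over $U$, substituting $X_j=e^{t_j}$. Since $s-|c|=daw$, formula
\eqref{key} and Lemma \ref{L3} show that the value of $(s-|c|)^\rho Z(f;P;s)$ at
$s=|c|$ is
\begin{equation}\label{limit}
H(0)\,d^\rho\cdot a^\rho\int_{N_+}e^{-|v|}\,dv\cdot
\int_{\R_+^{q-\rho}}Q(\one,X)^{-a}\,dX .
\end{equation}
Both integrals are finite. They are positive, the first because $N_+$ contains a
neighbourhood of $\lambda$ in $N$. By condition 3, the pole at $|c|=\iota(f)$ has
order exactly $\rho=\rho_0(\T_c;P)$.

Since $\iota(f)\le\iota(f;P)\le|c|$, the infimum $\iota(f;P)$ is attained at $c$.
So $\rho(f;P)\le\rho$ by definition, while $\rho\le\rho(f;P)$ by Theorem
\ref{T1}. Hence $\rho=\rho(f;P)$.

\medskip\noindent{\bf Step 2: Comparison with the volume constant.}
It remains to match \eqref{limit} with definition \eqref{sargos}. Let
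$G=\conv\{\omega^1,\dots,\omega^r\}$, so that $\E=G-\R_+^q$. As $\lambda$ has
positive coordinates, $\la\lambda,\cdot\ra$ attains its maximum over $\E$ exactly
on $G$. Thus $G$ is a compact face, and its direction is $\ell(V)=N^\perp$. By
\eqref{bary}, its relative interior contains $a^{-1}\one$. Therefore
$$G_0=G,\qquad Q_{G_0}=Q,\qquad\sigma_0=a,\qquad\rho_0=\rho .$$
Taking orthogonal complements shows that conditions \eqref{numbering} and
\eqref{split} on the numbering are equivalent. So the last integral in
\eqref{limit} is the integral in \eqref{sargos}.

The form $\la v,\cdot\ra$ attains its maximum over $\E$ at every point of $G$ if
and only if $v\in N_+$. By (C2), the vectors $\nu^h$ generate the cone $N_+$.
Moreover $|\nu^h|=a$, because $\la\nu^h,a^{-1}\one\ra=1$. Hence
$$\conv\{0,\nu^1,\dots,\nu^p\}=S,\qquad\text{where }S=\{v\in N_+:|v|\le a\}.$$
In the coordinates $(v_1,\dots,v_\rho,x)$ on $N\oplus U$, the polytope $\Lambda$
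is obtained from $S$ by forming $q-\rho$ successive pyramids of height $1$.
Therefore
$$q!\,\Vol(\Lambda)=\rho!\int_Sdv=a^\rho\int_{N_+}e^{-|v|}\,dv,$$
where the last equality holds because $\{v\in N_+:|v|\le R\}$ has measure
$(R/a)^\rho\int_Sdv$. So \eqref{limit} equals $H(0)\,d^\rho A_0(\T_c;P)$, and
Theorem \ref{T2} is proved. \qed

\end{document}
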